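# Weyl's law and completeness for interior transmission eigenvalues of rough media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sylvester proved that interior transmission eigenvalues are discrete when the contrast is bounded and satisfies a coercivity condition near the boundary. We show that, for a real index of refraction, his hypotheses already imply Weyl's law. The index is only measurable, and the domain is an arbitrary bounded open set. The best previous result required a $C^3$ boundary and a $C^1$ index. We also prove that the generalized eigenfunctions are complete on Lipschitz domains: in the plane for measurable complex indices, and in three dimensions for real indices that are continuous at boundary points. Finally, we give lower bounds for the number of eigenvalues of absorbing media and for the number of positive eigenvalues.

## 1. Introduction

### 1.1 The problem

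Let $D\subset\mathbb R^d$, $d\ge2$, be a nonempty bounded open set, and let
$$P=-\sigma^{-1}\operatorname{div}A\nabla .$$
Here $A$ is a bounded, Lipschitz, real symmetric, uniformly positive definite matrix function on $\mathbb R^d$, and $\sigma>0$ with $\sigma,\sigma^{-1}\in L^\infty(\mathbb R^d)$. The main case is $P=-\Delta$.

Let $n=1+m\in L^\infty(D)$. A number $z=k^2\neq0$ is a *transmission eigenvalue* if there is a nontrivial solution of
$$Pw=znw,\qquad PV=zV,\qquad w,V\in L^2(D),\qquad w-V\in H_0^2(D). \tag{1}$$

We write $(f,g)=\int f\bar g\,\sigma\,dx$, and $\|\cdot\|$ for the associated norm. Function spaces are over $D$ unless stated otherwise. The space $H^{-k}$ is the antidual of $H^k_0$ for this pairing. For $v\in L^2$, the element $Pv\in H^{-2}$ is defined by $(Pv,\phi)=(v,P\phi)$.

Following Sylvester [S], put $u=w-V$ and $v=zV$. Then (1) becomes the eigenvalue problem for
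$$T(u,v)=\big(n^{-1}(Pu-mv),\ Pv\big).$$
We regard $T$ as an operator in $X=L^2\times H^{-2}$ with domain $Y=H_0^2\times L^2$. For $P=-\Delta$, the part of $T$ in $L^2\times L^2$ is the operator $-I_m^{-1}B$ of [S]. It has the same eigenvalues and generalized eigenvectors as $T$, because $Y\subset L^2\times L^2$.

Our hypothesis (H) has two parts.

* **(H1)** $n\in L^\infty(D;\mathbb C)$ and $\operatorname{Re}n\ge\delta>0$.
* **(H2)** For each $x_0\in\partial D$ there are a neighbourhood $\mathcal O$ of $x_0$ and a compact convex set $Q\subset\mathbb C\setminus[-1,0]$ such that $1/m\in Q$ a.e. in $\mathcal O\cap D$.

The main theorem of [S] assumes (H1) and one of the following two conditions. Each implies (H2).

* $\operatorname{Re}(e^{i\theta}m)>m_*>0$ near $\partial D$, for some $|\theta|<\pi/2$. Then $1/m$ is bounded there and $\operatorname{Re}(e^{-i\theta}/m)\ge m_*/\|m\|_\infty^2$.
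* $m$ is real in $D$ and $m\le-m_*<0$ near $\partial D$. Then $-1/m_*\le 1/m\le-1/(1-\delta)$ there.

Condition (H2) is strictly weaker. For example, it allows $n$ to take both of the values $\frac12$ and $\frac12+\frac i4$ in any measurable pattern. It also allows $m$ to have opposite signs near different components of $\partial D$.

### 1.2 Previous results

* **Discreteness.** Sylvester [S] proved discreteness, finite multiplicity and continuous dependence on $m$. He left existence and completeness open. Kirsch [K] gave another proof of discreteness. Nguyen and Nguyen [NN1] found further criteria, some of which allow the contrast to vanish on $\partial D$.
* **Smooth media.** For $C^\infty$ data, Robbiano proved completeness [R1] and Weyl's law [R2]. See also [BP] for completeness, and [PV, V1] for remainder estimates.
* **Finite smoothness.** Nguyen and Nguyen [NN2] proved Weyl's law and completeness for continuous coefficients when the two equations have different principal parts satisfying complementing conditions. Problem (1) does not satisfy those conditions. Fornerod and Nguyen [FN] proved both results for (1), with $\partial D\in C^3$ and real $n\in C^1(\overline D)$, $n\ne1$ on $\partial D$. The 2026 survey [CV, §2.2] lists these regularity assumptions as the state of the art. Vodev [V2] obtained eigenvalue-free regions for smooth $\partial D$ and indices that are Lipschitz near $\partial D$ and smoother along it.
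* **Positive eigenvalues.** There are infinitely many when $m$ is real and uniformly of one sign [CGH]. A recent extension, reported in [CV, §2.2], needs the sign only near a Lipschitz boundary. For smooth data, Lakshtanov and Vainberg [LV] proved a lower bound of Weyl type.

### 1.3 New results

Let $z_j$ be the eigenvalues of $T$, repeated according to algebraic multiplicity, and let $N(r)=\#\{j:|z_j|\le r\}$. Put
$$\theta_0=\operatorname{ess\,sup}|\arg n|<\frac\pi2,\qquad W(n)=c_d\int_D\frac{(\sigma n)^{d/2}}{\sqrt{\det A}}\,dx .$$
Here $c_d$ is $(2\pi)^{-d}$ times the volume of the unit ball, and powers are principal.

**Theorem 1.** *Let $D$ be any bounded open set, and assume (H).*

*(a) $T$ has compact resolvent, and $N(r)=O(r^{d/2})$. The spectral projections, as operators $X\to Y$, depend continuously on $n\in L^\infty$.*

*(b) For $\theta>\theta_0$, the number of $z_j$ with $|z_j|\le r$ and $|\arg z_j|\ge\theta$ is $o(r^{d/2})$. It is $O(r^{(d-1)/2})$ if $D$ is Lipschitz.*

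*(c) If $n$ is real, then Weyl's law holds:*
$$N(r)=\big(W(1)+W(n)\big)\,r^{d/2}+o(r^{d/2}).$$

*(d) If $n$ is complex and $W(1)+W(n)\ne0$, then $N(r)\ge cr^{d/2}$ for some $c>0$ and all large $r$.*

The condition in (d) is automatic if $d=2$, or if $d\le4$ and $\operatorname{Im}n\ge0$. In these cases $1$ and the values of $n^{d/2}$ lie in a sector of opening less than $\pi$.

**Theorem 2.** *Let $D$ be a bounded Lipschitz domain, and assume (H). Suppose that either*

*(i) $d=2$, or*

*(ii) $d=3$, $n$ is real, and $n$ has an essential limit at each point of $\partial D$.*

*Then the generalized eigenvectors of $T$ span a dense subspace of $H^2_0\times L^2$, and hence of $L^2\times L^2$.*

**Theorem 3.** *Let $D$ be any bounded open set, and let $n$ be real and satisfy (H1). Suppose that $sm\ge m_*>0$ near $\partial D$ for some $s\in\{1,-1\}$. Then $N_+(r)=\sum_{0<z\le r}\dim\ker(T-z)$ satisfies*
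$$\liminf_{r\to\infty}r^{-d/2}N_+(r)\ge|W(n)-W(1)|.$$

The main new statements are Theorem 1(b)–(d) and Theorem 2. Theorem 3 removes the smoothness assumptions on $n$ and $\partial D$ from the bound of [LV]. Its constant is attained for a ball with constant index [PS].

We obtain no remainder term in Weyl's law. We do not prove completeness for $d\ge4$, or for general measurable $n$ when $d=3$.

**Method.** Earlier proofs of Weyl's law use that only finitely many eigenvalues lie outside any sector around the positive axis. This is false under (H); see Section 8. For Theorem 1 we estimate the resolvent on the negative axis only. We then show that it differs from a Dirichlet resolvent by an operator of small norm plus an operator whose rank is controlled by the volume of a boundary layer. Jensen's formula transfers this information to other directions.

Splittings into small norm plus small rank are familiar for matrix sequences [GS]. The use of determinants and of the Phragmén–Lindelöf principle goes back to Carleman and Keldysh; see [DS, GK].

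## 2. Preliminaries

Put
$$\rho(x)=\operatorname{dist}(x,\partial D),\qquad \omega(t)=|\{x\in D:\rho(x)<t\}| .$$
For every bounded open set, $\omega(t)\to0$ as $t\to0$.

### 2.1 Quoted results

**(Q1) Dirichlet eigenvalues** [BS]. Let $n$ be real and satisfy (H1). On any bounded open set, the counting function $N_n$ of the problem $P\phi=\mu n\phi$, $\phi\in H^1_0$, satisfies $N_n(r)\sim W(n)r^{d/2}$. We denote the eigenvalues by $\mu_j$, and by $\lambda_j$ when $n=1$.

**(Q2) The Hardy–Littlewood theorem** [BGT, §1.7]. Let $t_j\ge0$, $p>d/2$ and $W>0$, and put $b_p=\frac d2\int_0^\infty t^{d/2-1}(1+t)^{-p}dt$. Then $\#\{j:t_j\le r\}\sim Wr^{d/2}$ if and only if $h^d\sum_j(1+h^2t_j)^{-p}\to b_pW$ as $h\to0$.

**(Q3) Compact operators** [GK], [DS, §XI.9]. We use Hölder's inequality in the Schatten classes $\mathfrak S_p$, Lidskii's trace theorem, and Weyl's inequality $\sum|\lambda_j(K)|^p\le\|K\|^p_{\mathfrak S_p}$. We also use two facts about determinants.

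* Let $K$ be compact and let $F$ have finite rank. On the set where $G(\tau)=I-\tau(K-F)$ is invertible, the zeros of $\det(I-\tau G(\tau)^{-1}F)$ are the reciprocals of the eigenvalues of $K$, with algebraic multiplicity.
* (Carleman) If $K\in\mathfrak S_p$, then each matrix element of $(I-\tau K)^{-1}$ is a quotient of entire functions of order at most $p$. If this quotient is entire, its order is therefore at most $p$.

**(Q4) Phragmén–Lindelöf.** Let $f$ be holomorphic in a sector of opening $2\theta$ and continuous on its closure. If $f$ is bounded on the sides and has order less than $\pi/(2\theta)$, then $f$ is bounded.

**(Q5) Lipschitz domains.** On a bounded Lipschitz domain, $\omega(t)=O(t)$, and Hardy's inequality $\|u/\rho\|\le C\|\nabla u\|$ holds for $u\in H_0^1$ [G, §1.4.4].

### 2.2 Scaling

Let $0<h\le1$ and $L=h^2P$. Constants are independent of $h$. Unless stated otherwise, $H_0^1$ and $H^2_0$ carry the norms
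$$\|u\|_1^2=((L+1)u,u)=h^2\!\int A\nabla u\cdot\nabla\bar u\,dx+\|u\|^2,\qquad \|u\|_2=\|(L+1)u\|,$$
and $H^{-1},H^{-2}$ carry the dual norms. Note that $\|u\|\le\|u\|_1\le\|u\|_2$.

We use the same notation on $\mathbb R^d$. There $P$ is nonnegative and self-adjoint with domain $H^2(\mathbb R^d)$, since $A$ is Lipschitz. So for fixed $h$ these norms are equivalent to the usual ones.

With $J_h=\operatorname{diag}(1,h^2)$, put $T_h=h^2J_hTJ_h^{-1}$. The eigenvalues of $T_h$ are the numbers $h^2z_j$. Define $B_\zeta=\operatorname{diag}(n,1)(T_h-\zeta):Y\to X$. Explicitly,
$$B_\zeta(u,v)=\big((L-\zeta n)u-mv,\ (L-\zeta)v\big).$$

For $\chi\in C_c^\infty(\mathbb R^d;[0,1])$, put $c(\chi)=h\|\nabla\chi\|_\infty+h^2\|\nabla^2\chi\|_\infty$. We have
$$[L,\chi]u=-h^2\sigma^{-1}\big(2A\nabla\chi\cdot\nabla u+u\operatorname{div}(A\nabla\chi)\big),$$
so $\|[L,\chi]u\|\le Cc(\chi)\|u\|_1$. By duality, $\|[L,\chi]v\|_{-2}\le Cc(\chi)\|v\|$. Therefore
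$$\|[B_\zeta,\chi]\|_{Y\to X}\le Cc(\chi),\qquad \|\chi\|_{X\to X}\le1+Cc(\chi). \tag{2}$$

For $t>0$, mollify the indicator of $\{x\in D:\rho\ge3t/4\}$ at scale $t/8$. This gives $\chi_t\in C_c^\infty(D;[0,1])$, equal to $1$ near $\{\rho\ge t\}$ and supported in $\{\rho>t/2\}$. Moreover,
$$c(\chi_{Rh})\le C/R\qquad(R\ge1).$$

### 2.3 Two elementary lemmas

**Lemma 4.** *Let $v\in L^2$ with $Lv\in L^2$, and let $\chi\in C_c^\infty(D;[0,1])$. Then $\chi v\in H_0^1$ and*
$$\|\chi v\|_1\le\|(L+1)v\|+Cc(\chi)\|v\|.$$

*Proof.* For $\phi\in H^2(\mathbb R^d)$,
$$(\chi v,(L+1)\phi)=((L+1)v,\chi\phi)-(v,[L,\chi]\phi).$$
The right side is bounded by $\|\phi\|_1$ times the asserted bound. By the Riesz theorem it equals $(y,(L+1)\phi)$ for some $y\in H^1(\mathbb R^d)$ satisfying that bound. Since $L+1$ maps $H^2(\mathbb R^d)$ onto $L^2(\mathbb R^d)$, we get $\chi v=y$. This function has compact support in $D$, so it lies in $H_0^1$. ∎

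**Lemma 5.** *Let $S\subset D$ be measurable and let $\eta>0$. Then $\|1_Sf\|_{-1}\le\eta\|f\|$ on a closed subspace of $L^2$ of codimension at most $C_\eta|S|h^{-d}$.*

*Proof.* Let $\Pi$ be the Fourier projection onto $\{|\xi|\le R/h\}$. Splitting test functions into low and high frequencies gives
$$\|1_Sf\|_{-1}\le C\|\Pi(\sigma1_Sf)\|+CR^{-1}\|f\|.$$
Choose $R=2C/\eta$. The operator $\Pi\sigma1_S$ has squared Hilbert–Schmidt norm at most $C'|S|(R/h)^d$. Hence at most $C_\eta|S|h^{-d}$ of its singular values exceed $\eta/(2C)$. ∎

## 3. The resolvent on the negative axis

Put $\Sigma=\{0\}\cup\{\zeta:|\arg\zeta|\le\theta_0\}$. We study the estimate
$$\|U\|_Y\le C\|B_\zeta U\|_X. \tag{3}$$

**Lemma 6.** *Assume (H1), and let $\Gamma\subset\mathbb C\setminus\Sigma$ be compact. The following statements hold uniformly for $\zeta\in\Gamma$.*

*(a) $L-\zeta n$ and $L-\zeta$ are isomorphisms $H_0^1\to H^{-1}$, with inverses bounded uniformly in $h$.*

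*(b) Estimate (3) holds for all $U\in Y$ that vanish on $\{\rho<h\}$.*

*(c) Suppose each $x_0\in\partial D$ has a neighbourhood such that (3) holds for all $U\in Y$ supported in it. Then (3) holds for all $U\in Y$ when $h$ is small.*

*Proof.* (a) We have $((L-\zeta n)u,u)=(Lu,u)-\zeta\nu\|u\|^2$, where $\nu$ is an average of $n$. Thus $\nu$ lies in the compact convex set $\{\nu\in\Sigma:\operatorname{Re}\nu\ge\delta,\ |\nu|\le\|n\|_\infty\}$. The products $\zeta\nu$ lie in a compact set disjoint from $[0,\infty)$. Hence $|((L-\zeta n)u,u)|\ge c\|u\|_1^2$, and the Lax–Milgram theorem applies. The same argument works for $n=1$.

(b) Write $U=(u,v)$ and $B_\zeta U=(f,g)$. Extend $v$ by zero, and let $\phi=(L-\bar\zeta)^{-1}v\in H^2(\mathbb R^d)$. Then $\chi_h\phi\in H_0^2$ and $\|\chi_h\phi\|_2\le C\|v\|$. Since $\chi_h=1$ near the support of $v$,
$$(g,\chi_h\phi)=(v,(L-\bar\zeta)(\chi_h\phi))=\|v\|^2 .$$
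So $\|v\|\le C\|g\|_{-2}$. Next, $(L-\zeta n)u=f+mv$. Part (a) bounds $\|u\|$ by $C\|f+mv\|$, and the equation then gives the same bound for $\|u\|_2$.

(c) Take a finite smooth partition of unity $\{\psi_i\}$ on $\overline D$, independent of $h$. Choose it so that one member lies in $C_c^\infty(D)$ and the others are supported in the given neighbourhoods. For small $h$, part (b) and (2) give
$$\|U\|_Y\le\sum_i\|\psi_iU\|_Y\le C\sum_i\|B_\zeta\psi_iU\|_X\le C\|B_\zeta U\|_X+Ch\|U\|_Y .$$
Absorb the last term. ∎

**Proposition 7.** *Assume (H). For small $h$, the map $B_{-1}:Y\to X$ is an isomorphism, and its inverse is bounded uniformly in $h$.*

*Proof.* Let $U=(u,v)$ be supported in a neighbourhood $\mathcal O$ from (H2). Put $(f,g)=B_{-1}U$ and $y=(L+1)u$, and let $q=1/m$ on $\mathcal O\cap D$. The first equation reads $v=u+q(y-f)$. Testing the second with $u$ gives
$$(g,u)=(v,y)=\|u\|_1^2+(qy,y)-(qf,y).$$
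Now $0\le\|u\|_1^2\le\|y\|^2$, and $(qy,y)\in\|y\|^2Q$ by convexity. Hence
$$\operatorname{dist}(Q,[-1,0])\,\|y\|^2\le\big(\|g\|_{-2}+C\|f\|\big)\|y\|.$$
This bounds $\|u\|_2=\|y\|$, and then $\|v\|$. By Lemma 6(c), estimate (3) holds at $\zeta=-1$ for all $U$ and small $h$. In particular, $B_{-1}$ is injective with closed range.

Suppose that $(\bar w,\bar u)\in L^2\times H_0^2$ annihilates the range. Then $(L+n)w=0$ and $(L+1)u=mw$. These equations give $B_{-1}(u,u+w)=0$, so $u=w=0$. Thus $B_{-1}$ is onto. ∎

So $T$ has nonempty resolvent set. The inclusion $Y\subset X$ is the direct sum of the inclusion $H_0^2\subset L^2$ and its adjoint. By the min–max principle and (Q1), its singular values are $O(j^{-2/d})$. Therefore, for $z$ in the resolvent set,
$$(T-z)^{-1}\in\mathfrak S_p(X)\qquad\text{for every }p>d/2. \tag{4}$$

The operator $T\in\mathcal L(Y,X)$ depends continuously on $n\in L^\infty$. Hence so does $(T-z)^{-1}\in\mathcal L(X,Y)$, uniformly on any contour that avoids the spectrum. This proves Theorem 1(a), except for the bound on $N(r)$.

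## 4. Comparison with the Dirichlet problem

In this section (H) holds and $h$ is small. We work in the intermediate space
$$Z=H_0^1\times H^{-1},\qquad Y\subset Z\subset X.$$
Both inclusions have norm at most $1$.

Let $K$ be the restriction of $(T_h+1)^{-1}$ to $Z$. All generalized eigenvectors of $T_h$ lie in $Y$. So the nonzero eigenvalues of $K$ are the numbers $(1+h^2z_j)^{-1}$, with the same algebraic multiplicities.

For $\zeta\notin\Sigma$ and $(f,g)\in Z$, let $R_0(\zeta)(f,g)$ be the solution $(u,v)\in H_0^1\times H_0^1$ of
$$(L-\zeta)v=g,\qquad (L-\zeta n)u-mv=nf .$$
Thus $R_0$ is the resolvent of the same system with Dirichlet conditions on both components. Its definition uses only (H1). Put
$$K_0=R_0(-1),\qquad E=K-K_0 .$$
The resolvent identity gives
$$(I-(1+\zeta)K_0)^{-1}=I+(1+\zeta)R_0(\zeta). \tag{5}$$
By Lemma 6(a), this operator is bounded on $Z$, uniformly in $h$ and locally uniformly in $\zeta\notin\Sigma$.

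**Lemma 8.** *On $Z$ we have $\|K\|+\|K_0\|\le C$. For $p>d$,*
$$\|K\|_{\mathfrak S_p}^p+\|K_0\|_{\mathfrak S_p}^p\le C_ph^{-d}.$$

*Proof.* Let $\mathcal D=\{u\in H_0^1:Pu\in L^2\}$, with norm $\|(L+1)u\|$. By Proposition 7 and Lemma 6(a), both operators map $Z$ to $\mathcal D\times L^2$ with uniformly bounded norm. The inclusion $\mathcal D\times L^2\subset Z$ has singular values $(1+h^2\lambda_j)^{-1/2}$, each taken twice. By (Q1), $\lambda_j\ge cj^{2/d}$, and the lemma follows. ∎

Weyl's inequality now gives
$$N(h^{-2})\le2^p\sum_j|1+h^2z_j|^{-p}\le Ch^{-d}.$$
This completes the proof of Theorem 1(a).

The next lemma is the key step. It replaces all boundary regularity theory.

**Lemma 9.** *For every $\varepsilon>0$ we can write $E=E_0+E_1$ on $Z$, with*
$$\|E_0\|\le\varepsilon,\qquad\|E_1\|\le C,\qquad\operatorname{rank}E_1\le C_\varepsilon h^{-d}\omega(C_\varepsilon h).$$

*Proof.* Let $\Phi\in Z$ and $E\Phi=(u,v)$. Subtracting the equations for $K\Phi$ and $K_0\Phi$ gives
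$$(L+1)v=0,\qquad (L+n)u=mv,\qquad u\in H_0^1 .$$
Also $\|v\|\le C\|\Phi\|_Z$, by the proof of Lemma 8. By Lemma 6(a),
$$\|E\Phi\|_Z\le C\big(\|mv\|_{-1}+\|v\|_{-1}\big).$$

Let $S=\{\rho<Rh\}$ with $R\ge1$. Lemma 4 with $\chi=\chi_{Rh}$ gives $\|1_{D\setminus S}v\|\le CR^{-1}\|v\|$. Hence
$$\|E\Phi\|_Z\le C\big(\|1_Smv\|_{-1}+\|1_Sv\|_{-1}\big)+CR^{-1}\|\Phi\|_Z .$$

Now require both $v$ and $mv$ to lie in the subspace of Lemma 5. This restricts $\Phi$ to a closed subspace of codimension at most $2C_\eta h^{-d}\omega(Rh)$. On that subspace,
$$\|E\Phi\|_Z\le C(\eta+R^{-1})\|\Phi\|_Z .$$
Choose $\eta$ and $R$ with $C(\eta+R^{-1})\le\varepsilon$. Let $E_0$ and $E_1$ be $E$ composed with the orthogonal projections onto this subspace and onto its complement. ∎

**Lemma 10.** *Let $\Gamma\subset\mathbb C\setminus\Sigma$ be compact. There is a constant $C$ such that the following hold.*

*(a) $\#\{j:h^2z_j\in\Gamma\}\le Ch^{-d}\omega(Ch)$.*

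*(b) Let $\Phi\in Z$ and $\ell\in Z^*$ have norm at most $1$. If $F(\zeta)=\ell((T_h-\zeta)^{-1}\Phi)$ has no poles, then $\log|F|\le C+Ch^{-d}\omega(Ch)$ on $\Gamma$.*

*Proof.* Let $\psi$ map the unit disc conformally onto $\mathbb C\setminus\Sigma$, with $\psi(0)=-1$. Choose $r_1<r_2<1$ with $\Gamma\subset\psi(\{|\xi|\le r_1\})$. Put $\Gamma'=\psi(\{|\xi|\le r_2\})$.

By (5), we can fix $\varepsilon$ in Lemma 9, independently of $h$, so that
$$G(\zeta)=I-(1+\zeta)(K_0+E_0)$$
has a uniformly bounded inverse near $\Gamma'$. Put
$$\nu=\operatorname{rank}E_1,\qquad \Lambda(\zeta)=(1+\zeta)G(\zeta)^{-1}E_1,\qquad \gamma(\zeta)=\det(I-\Lambda(\zeta)).$$
Then $\gamma$ is holomorphic near $\Gamma'$, and $\gamma(-1)=1$. By (Q3), its zeros in $\Gamma'$ are the points $h^2z_j\in\Gamma'$, with multiplicity. Away from these points,
$$(T_h-\zeta)^{-1}|_Z=(I-\Lambda(\zeta))^{-1}G(\zeta)^{-1}K .$$

The subspace $\operatorname{ran}\Lambda+\operatorname{ran}\Lambda^*$ reduces $\Lambda$ and has dimension at most $2\nu$. The operator $\Lambda$ vanishes on its complement. Writing $|\gamma|$ as a product of singular values, we see that both $|\gamma|$ and $|\gamma|\,\|(I-\Lambda)^{-1}\|$ are at most $(1+\|\Lambda\|)^{2\nu}$. Hence, on $\Gamma'$,
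$$|\gamma|\le e^{C\nu},\qquad|\gamma F|\le Ce^{C\nu}. \tag{6}$$

Jensen's formula for $\gamma\circ\psi$ on $|\xi|\le r_2$ shows that $\gamma$ has at most $C\nu$ zeros in $\Gamma$. This is (a).

Jensen's formula also shows that the mean of $\log|\gamma\circ\psi|$ over $|\xi|=r_2$ is nonnegative. By (6), the mean of its negative part $\log^-|\gamma\circ\psi|$ is therefore at most $C\nu$. Since
$$\log^+|F|\le\log^+|\gamma F|+\log^-|\gamma|,$$
the mean of $\log^+|F\circ\psi|$ over that circle is at most $C(1+\nu)$. This function is subharmonic and nonnegative. The Poisson inequality bounds it by $C(1+\nu)$ on $|\xi|\le r_1$, which is (b). ∎

## 5. Proof of Theorem 1(b)–(d)

**Proof of (b).** Apply Lemma 10(a) with $\Gamma=\{\frac12\le|\zeta|\le1,\ |\arg\zeta|\ge\theta\}$ and $h^{-2}=2^k$. The number to be estimated is at most
$$C+C\sum_{1\le 2^k\le2r}2^{kd/2}\,\omega(C2^{-k/2}).$$
This is $o(r^{d/2})$ because $\omega(t)\to0$. It is $O(r^{(d-1)/2})$ if $\omega(t)=O(t)$. ∎

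For the rest of this section, fix $p=d+2$.

**Lemma 11.** *Under (H),*
$$\lim_{h\to0}h^d\sum_j(1+h^2z_j)^{-p}=b_p\big(W(1)+W(n)\big).$$

*Proof.* By Lidskii's theorem, the sum equals $\operatorname{tr}K^p$. In the notation of Lemma 9, at most $\operatorname{rank}E_1$ singular values of $E$ exceed $\varepsilon$. Using Lemma 8 with exponent $p-1>d$, we get
$$h^d\|E\|_{\mathfrak S_p}^p\le Ch^d\operatorname{rank}E_1+\varepsilon h^d\|E\|_{\mathfrak S_{p-1}}^{p-1}\le C_\varepsilon\omega(C_\varepsilon h)+C\varepsilon .$$
Hence $\|E\|_{\mathfrak S_p}=o(h^{-d/p})$. By Hölder's inequality and Lemma 8,
$$|\operatorname{tr}K^p-\operatorname{tr}K_0^p|\le p\|E\|_{\mathfrak S_p}\max\big(\|K\|_{\mathfrak S_p},\|K_0\|_{\mathfrak S_p}\big)^{p-1}=o(h^{-d}).$$

It remains to show that $h^d\operatorname{tr}K_0^p\to b_p(W(1)+W(n))$. We do this for every $n$ satisfying (H1).

The operator $K_0$ is upper triangular. Its diagonal blocks are $(L+n)^{-1}n$ and $(L+1)^{-1}$, with Dirichlet conditions. For real $n$, therefore,
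$$\operatorname{tr}K_0^p=\sum_j(1+h^2\mu_j)^{-p}+\sum_j(1+h^2\lambda_j)^{-p},$$
and (Q1) and (Q2) give the limit.

For complex $n$, put $n_\tau=\operatorname{Re}n+\tau\operatorname{Im}n$. On a sufficiently thin strip $|\operatorname{Re}\tau|<\tau_0$ we have $\operatorname{Re}n_\tau\ge\delta/2$. On this strip, the operator $K_0$ built from $n_\tau$ is holomorphic in $\tau$ with values in $\mathcal L(Z,\mathcal D\times L^2)$. It is locally bounded there, uniformly in $h$.

By the proof of Lemma 8, the functions $\tau\mapsto h^d\operatorname{tr}K_0^p$ thus form a locally bounded holomorphic family. For real $\tau$ they converge to $b_p(W(1)+W(n_\tau))$, and this expression is holomorphic on the strip. By Vitali's theorem they converge to it on the whole strip. Take $\tau=i$. ∎

Put $\zeta_j=h^2z_j$. Since $\|K\|\le C$ and $N(r)=O(r^{d/2})$, for $R\ge2$ we have
$$|1+\zeta_j|\ge c,\qquad h^d\sum_{|\zeta_j|>R}|\zeta_j|^{-p}\le CR^{d/2-p}. \tag{7}$$

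**Proof of (c).** Here $\Sigma=[0,\infty)$. The function $\varphi(\zeta)=(1+\zeta)^{-p}-(1+|\zeta|)^{-p}$ vanishes on $\Sigma$. We split $h^d\sum_j|\varphi(\zeta_j)|$ into three parts.

* The terms with $|\zeta_j|>R$ contribute at most $CR^{d/2-p}$, by (7).
* The terms with $|\zeta_j|\le R$ and $|\varphi(\zeta_j)|<\varepsilon$ contribute at most $C\varepsilon R^{d/2}$.
* The remaining $\zeta_j$ lie in $\{|\zeta|\le R,\ |1+\zeta|\ge c,\ |\varphi(\zeta)|\ge\varepsilon\}$. This is a compact subset of $\mathbb C\setminus\Sigma$ on which $\varphi$ is bounded. By Lemma 10(a), these terms contribute $o(1)$.

Let $h\to0$, then $\varepsilon\to0$, then $R\to\infty$. With Lemma 11 we obtain
$$h^d\sum_j(1+h^2|z_j|)^{-p}\to b_p\big(W(1)+W(n)\big).$$
Now (Q2) gives Weyl's law. ∎

**Proof of (d).** The limit in Lemma 11 is nonzero. By (7), we can fix $R$ so that
$$h^d\Big|\sum_{|\zeta_j|\le R}(1+\zeta_j)^{-p}\Big|\ge c'>0$$
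for all small $h$. The terms of this sum are uniformly bounded, again by (7). Hence $N(Rh^{-2})\ge c''h^{-d}$. ∎

## 6. Completeness

Lemma 10(b) will lower the growth order in the classical completeness argument from $d/2$ to $(d-1)/2$. A resolvent bound in the following sector is then enough.

**Lemma 12.** *Under the hypotheses of Theorem 2, there is $\theta_1<\pi/(d-1)$ such that (3) holds for all $U\in Y$, all small $h$, and all $\zeta$ with $|\zeta|=1$ and $|\arg\zeta|\ge\theta_1$.*

*Proof.* We have $\|B_\zeta-B_{\zeta'}\|_{Y\to X}\le C|\zeta-\zeta'|$. So it suffices to prove (3) uniformly on the closed arc $|\zeta|=1$, $|\arg\zeta|\ge\pi/(d-1)$. For $d=2$ this arc is the point $-1$, and Proposition 7 applies.

Let $d=3$. Write $\zeta=-\mu$, with $|\mu|=1$ and $\operatorname{Re}\mu\ge0$.

*Constant index.* Suppose first that $n\equiv n_0$ in $D$, where $0<n_0\ne1$. Let $U=(u,v)$ satisfy $\|U\|_Y=1$. Put $(f,g)=B_\zeta U$ and $\eta=\|(f,g)\|_X$. We must bound $\eta$ from below, and we may assume $\eta\le1$.

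Since $(n_0-1)v=(L+\mu n_0)u-f$, we have
$$(n_0-1)(g,u)=\big((L+\mu n_0)u-f,\ (L+\bar\mu)u\big).$$
Consequently
$$\Big|\,\|Lu\|^2+\mu(1+n_0)(Lu,u)+\mu^2n_0\|u\|^2\Big|\le C\eta. \tag{8}$$
Multiply the expression inside the modulus by $\bar\mu$ and take the real part. All three resulting terms are nonnegative, so $(Lu,u)\le C\eta$.

Then (8) gives $\|Lu\|^2\le C(\eta+\|u\|^2)$. The first equation gives $\|v\|\le C(\|Lu\|+\|u\|+\eta)$. Hence
$$1\le C\big(\|u\|+\eta^{1/2}\big). \tag{9}$$

Let $R\ge2$. Hardy's inequality gives
$$\|(1-\chi_{Rh})u\|\le Rh\|u/\rho\|\le CR\,(Lu,u)^{1/2}\le CR\eta^{1/2}.$$
Lemma 6(b), applied to $\chi_{Rh}U$, and (2) give
$$\|\chi_{Rh}u\|\le C\eta+C/R .$$
Inserting these bounds in (9) yields $1\le CR\eta^{1/2}+C/R$. Fixing $R$ large, we obtain $\eta\ge c>0$.

*Variable index.* Let $n_0$ be the essential limit of $n$ at $x_0\in\partial D$. By (H), $0<n_0\ne1$. Suppose $U$ is supported in a neighbourhood of $x_0$ where $|n-n_0|\le\varepsilon$ a.e. Replacing $n$ by $n_0$ then changes $B_\zeta U$ by at most $C\varepsilon\|U\|_Y$. For small $\varepsilon$, the constant case gives (3) for such $U$. Lemma 6(c) finishes the proof. ∎

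**Proof of Theorem 2.** Let $\ell\in X^*$ annihilate all generalized eigenvectors, and let $\Phi\in Z$. Normalize both to have norm at most $1$ in the norms with $h=1$. The function
$$f(z)=\ell\big((T-z)^{-1}\Phi\big)$$
is entire, because the principal parts of the resolvent take values in the generalized eigenspaces. By scaling,
$$f(h^{-2}\zeta)=\ell_h\big((T_h-\zeta)^{-1}\Phi_h\big),\qquad \ell_h=\ell\circ\operatorname{diag}(h^2,1),\quad\Phi_h=J_h\Phi .$$
The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ increase with $h$, and $\|\cdot\|_{-1}$ is at most $h^{-1}$ times its value at $h=1$. So in the $h$-dependent norms,
$$\|\ell_h\|_{Z^*}\le\|\ell_h\|_{X^*}\le1,\qquad\|\Phi_h\|_Z\le1 .$$

*Step 1: $f$ has order at most $d/2$.* This follows from (4) and (Q3).

*Step 2: $f$ has order at most $\beta=(d-1)/2$.* Choose $\theta$ with $\theta_0<\theta<\pi/d$. This is possible because $\theta_0<\pi/2$ in case (i) and $\theta_0=0$ in case (ii). Lemma 10(b) and the bound $\omega(t)=O(t)$ give
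$$|f(z)|\le C\exp(C|z|^\beta)\qquad\text{for }|\arg z|\ge\theta .$$
In the sector $|\arg z|\le\theta$ we have $\operatorname{Re}z^\beta\ge c|z|^\beta$. So for large $C'$, the function $f(z)\exp(-C'z^\beta)$ is bounded on the sides of this sector. Its order is at most $d/2<\pi/(2\theta)$. By (Q4) it is bounded in the sector, which proves the claim.

*Step 3: $f$ is constant.* By Lemma 12, $f$ is bounded for $|\arg z|\ge\theta_1$. Since $\beta<\pi/(2\theta_1)$, (Q4) shows that it is also bounded for $|\arg z|\le\theta_1$. Liouville's theorem applies.

Now fix $z_*$ in the resolvent set. Then
$$0=f'(z_*)=\ell\big((T-z_*)^{-2}\Phi\big)\qquad\text{for every }\Phi\in Z .$$
The space $Z$ is dense in $X$, and $(T-z_*)^{-1}$ has dense range. Hence $\ell=0$, and the generalized eigenvectors span a dense subspace of $X$.

Finally, $(T-z_*)^{-1}:X\to Y$ is an isomorphism that maps this span onto itself. So the span is dense in $Y$. ∎

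## 7. Positive eigenvalues

We prove Theorem 3. As in [LV], we follow the negative index of a Hermitian form through its zeros and poles. The Dirichlet-to-Neumann maps used there are not available on an arbitrary open set, so we work on
$$\mathcal H=\{b\in L^2:Pb=0\}.$$

We need two facts about this space. First, $PH_0^2$ is closed in $L^2$, so $\mathcal H^\perp=PH_0^2$. Second, for each $t>0$ the map $b\mapsto\chi_tb$ is compact from $\mathcal H$ to $L^2$, by Lemma 4 with $h=1$ and Rellich's theorem.

Let $\phi_j$ be Dirichlet eigenfunctions for the $\mu_j$, orthonormal for $(n\,\cdot,\cdot)$. Let $\psi_j$ be orthonormal Dirichlet eigenfunctions for the $\lambda_j$. For $z>0$ outside these two spectra, define a Hermitian form on $\mathcal H$ by
$$M_z[b]=\sum_j\frac{\mu_j}{\mu_j-z}|(nb,\phi_j)|^2-\sum_j\frac{\lambda_j}{\lambda_j-z}|(b,\psi_j)|^2. \tag{10}$$
By Parseval's identity,
$$M_z[b]=(mb,b)+\sum_j\frac{z}{\mu_j-z}|(nb,\phi_j)|^2-\sum_j\frac{z}{\lambda_j-z}|(b,\psi_j)|^2. \tag{11}$$
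The two sums in (11) are compact forms. For small $t$,
$$s(mb,b)\ge m_*\|b\|^2-C\|\chi_tb\|^2 .$$
So $sM_z$ is a uniformly positive form plus a compact one. Its negative index $\kappa(z)$ is therefore finite.

**Step 1: $\kappa(z)=o(z^{d/2})$.** Write $z=h^{-2}$ and fix $\varepsilon\in(0,1)$. Require $(nb,\phi_j)=0$ whenever $|\mu_j-z|\le\varepsilon z$, and $(b,\psi_j)=0$ whenever $|\lambda_j-z|\le\varepsilon z$. By (Q1), these are at most $(C\varepsilon+o(1))z^{d/2}$ linear conditions.

For the other indices, $|z/(\mu_j-z)|\le3\varepsilon^{-1}(1+h^2\mu_j)^{-1}$. Also, by Lemma 6(a),
$$\sum_j\frac{|(nb,\phi_j)|^2}{1+h^2\mu_j}=\big((L+n)^{-1}nb,nb\big)\le C\|nb\|_{-1}^2 .$$
The same bounds hold with $n=1$. With $S=\{\rho<t\}$, formula (11) now gives
$$sM_z[b]\ge m_*\|b\|^2-C\varepsilon^{-1}\big(\|\chi_tb\|^2+\|1_Snb\|_{-1}^2+\|1_Sb\|_{-1}^2\big).$$

By compactness and Lemma 5, each of the three norms in the bracket is at most $\eta\|b\|$ on a subspace of codimension at most $C_{\eta,t}+C_\eta\omega(t)z^{d/2}$. Choose $\eta$, depending on $\varepsilon$ but not on $t$, so that $3C\varepsilon^{-1}\eta^2<m_*$. Then $sM_z\ge0$ on the subspace where all these conditions hold. Hence
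$$\limsup_{z\to\infty}z^{-d/2}\kappa(z)\le C\varepsilon+C_\eta\omega(t).$$
Let $t\to0$ and then $\varepsilon\to0$.

**Step 2: jumps.** Put $\Xi(z)=\kappa(z)-s\big(N_n(z)-N_1(z)\big)$. We claim that each $z_0>0$ has a punctured neighbourhood on which the oscillation of $\Xi$ is at most $\dim\ker(T-z_0)$.

Let $\mathcal I=\{j:\mu_j=z_0\}$ and $\mathcal J=\{j:\lambda_j=z_0\}$; either set may be empty. Let $M'_z$ be (10) with these terms deleted, and put $\tau=z/z_0-1$. On $\mathcal H\oplus\mathbb C^{\mathcal I}\oplus\mathbb C^{\mathcal J}$, define
$$\widetilde M_z[b,\alpha,\beta]=M'_z[b]+2\operatorname{Re}\Big(\sum_{\mathcal I}\bar\alpha_j(nb,\phi_j)-\sum_{\mathcal J}\bar\beta_j(b,\psi_j)\Big)+\tau\big(|\alpha|^2-|\beta|^2\big).$$

For $z\ne z_0$, completing squares shows that $\widetilde M_z$ is congruent to $M_z\oplus\tau I_{\mathcal I}\oplus(-\tau)I_{\mathcal J}$. Let $\tilde\kappa(z)$ be the negative index of $s\widetilde M_z$. As $z$ increases through $z_0$, the difference $\tilde\kappa-\kappa$ jumps by $-s(|\mathcal I|-|\mathcal J|)$. So does $-s(N_n-N_1)$. Hence $\Xi-\tilde\kappa$ is constant on a punctured neighbourhood of $z_0$.

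The form $s\widetilde M_z$ is norm continuous at $z_0$, and it is a uniformly positive form plus a compact one. So for $z$ near $z_0$,
$$\tilde\kappa(z_0)\le\tilde\kappa(z)\le\tilde\kappa(z_0)+\dim\ker\widetilde M_{z_0}.$$

It remains to show that $\dim\ker\widetilde M_{z_0}\le\dim\ker(T-z_0)$. Given $(b,\alpha,\beta)\in\ker\widetilde M_{z_0}$, put
$$w=\sum_{j\notin\mathcal I}\frac{\mu_j\,(nb,\phi_j)}{\mu_j-z_0}\phi_j+\sum_{j\in\mathcal I}\alpha_j\phi_j,\qquad V=\sum_{j\notin\mathcal J}\frac{\lambda_j\,(b,\psi_j)}{\lambda_j-z_0}\psi_j+\sum_{j\in\mathcal J}\beta_j\psi_j .$$
The kernel equations are
$$(nb,\phi_j)=0\ \ (j\in\mathcal I),\qquad(b,\psi_j)=0\ \ (j\in\mathcal J),\qquad nw-V\in\mathcal H^\perp=PH_0^2 .$$

Let $P_D^{-1}$ be the Dirichlet inverse of $P$. The first two kernel equations give
$$w-z_0P_D^{-1}(nw)=b=V-z_0P_D^{-1}V .$$
Hence $Pw=z_0nw$ and $PV=z_0V$. By the third kernel equation, $w-V=z_0P_D^{-1}(nw-V)\in H_0^2$. Thus $(w,V)$ solves (1). If $w=V=0$, then $b=0$, and so $\alpha=0$ and $\beta=0$. The map $(b,\alpha,\beta)\mapsto(w,V)$ is therefore injective, and the claim follows.

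**Step 3: conclusion.** Let $0<r_0<r$ lie outside the two Dirichlet spectra and the spectrum of $T$. Step 2 gives $|\Xi(r)-\Xi(r_0)|\le N_+(r)$. With $r_0$ fixed,
$$N_+(r)\ge|N_n(r)-N_1(r)|-\kappa(r)-C .$$
Step 1, (Q1) and the monotonicity of $N_+$ prove Theorem 3. ∎

## 8. Infinitely many eigenvalues on a non-real ray

The exceptional set in Theorem 1(b) can be infinite, even for a constant real index.

Take $P=-\Delta$, $d=3$ and $n=4/9$, an index considered in [AGP]. On the unit ball, radial solutions of (1) exist when
$$\tfrac32\sin\tfrac{2k}3\cos k-\cos\tfrac{2k}3\sin k=\sin^3\tfrac k3\,\big(4\sin^2\tfrac k3-5\big)=0 .$$
One root is $k_0=\frac{3\pi}2+3i\operatorname{arcosh}\frac{\sqrt5}2$, and $k_0^2$ is not real.

Let $D$ be a bounded union of disjoint balls with radii $r_j\to0$. Then (H) holds, and every $k_0^2/r_j^2$ is an eigenvalue. These eigenvalues tend to infinity along a single non-real ray. Weyl's law nevertheless holds, by Theorem 1(c).
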